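\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Stability and bubbling for general curvature functions]{Sharp stability and bubbling for hypersurfaces with almost constant curvature function in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a function of the principal curvatures which is uniformly elliptic, or belongs to a degenerate class containing the higher order mean curvatures. Consider a closed hypersurface, embedded in a fixed ball of a space form, on which $f$ is within $\delta$ of its value on the sphere of radius $r$. We prove that, for small $\delta$, either the hypersurface is $C\delta$-close in $C^1$ to such a sphere, or it encloses two almost disjoint balls of radius $r-C\delta$.

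The rate is optimal. We assume no touching ball condition, no curvature bound, no concavity and no variational structure. The proof is a version of the method of the moving planes which remains quantitative when bubbling occurs.
\end{abstract}

\tableofcontents

\section{Introduction}
Alexandrov introduced the method of the moving planes in \cite{Al1,Al2} to prove the following result (see also \cite{Ko}).

\medskip
\noindent{\bf Alexandrov theorem}: {\em if an elliptic symmetric function $f$ of the principal curvatures is constant on a connected closed hypersurface embedded in the Euclidean space, in the hyperbolic space or in an open hemisphere, then the hypersurface is a geodesic sphere.}

\medskip
The theorem is not stable as it stands, because equal spheres joined by thin necks can have almost constant mean curvature. For the Euclidean mean curvature, Ciraolo and Maggi \cite{CM} proved that this {\em bubbling} is the only obstruction; weaker deficits are treated in \cite{JN,Po}. Krummel and Maggi \cite{KM} obtained a linear $C^1$ estimate when the area stays below that of two spheres. Other sharp estimates for one bubble can be found in \cite{FZ,GP,JMOS}. For the higher order mean curvatures $H_k$, Santilli \cite{Sa} proved a qualitative bubbling theorem under additional curvature assumptions. All these results rest on integral identities or on a variational structure.

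For a general $f$ neither is available. Ciraolo, Roncoroni and Vezzoni \cite{CRV}, following \cite{CV1,CV2}, made the reflection argument quantitative for concave $f$. They showed that the distance from a sphere is linear in the oscillation of $f$, and of order $1/2$ in $C^1$. They assume a uniform touching ball condition, which bounds all the principal curvatures and excludes bubbling from the start. The estimates in \cite{Sc} also depend on a curvature bound. It is remarked in \cite[Section 1.2]{KM} that a condition of this kind seems unavoidable for the moving planes. In this paper we remove it.

Let $n\ge2$ and let $\MM$ be the $(n+1)$-dimensional space form of curvature $K\in\{0,-1,1\}$. Accordingly $\sn t$ denotes $t$, $\sinh t$ or $\sin t$, and $\cn=\sn'$, $\ct=\cn/\sn$. We fix ${\sf o}\in\MM$ and $0<r\le L$. If $K=1$ we assume
\begin{equation}\label{L}
2L<\tfrac\pi2+r .
\end{equation}
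Let $\Gamma\subseteq\RR^n$ be an open symmetric cone containing $(0,\infty)^n$, with $\Gamma+[0,\infty)^n\subseteq\Gamma$. Let $f\in C^1(\Gamma)$ be symmetric, with $f_i:=\partial f/\partial\kappa_i>0$, and put $f_0=f(\ct r,\dots,\ct r)$. We assume that one of the following holds for some $\lambda\in(0,1)$:
\begin{enumerate}
\item[(U)] $\Gamma=\RR^n$ and $\lambda\le f_i\le\lambda^{-1}$;
\item[(D)] at every $\kappa\in\Gamma$ with $|f(\kappa)-f_0|\le\lambda$,
$$
\prod_if_i\ge\lambda,\qquad \Big|\sum_if_i\kappa_i\Big|\le\lambda^{-1},\qquad f_i\ge\lambda\ \text{ whenever }\ \kappa_i\le-\lambda\min_k\kappa_k .
$$
\end{enumerate}
Condition (D) allows the ellipticity to degenerate as the curvatures blow up. It holds for $H_k^{1/k}$, $1\le k\le n$, and for every positive concave $f$ which dominates a positive multiple of $H_n^{1/n}$ (lemma \ref{examples}). It also holds for $\sum\kappa_i+a|\kappa|$, $|a|<1$, on the cone where this function is positive.

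We say that $S=\partial\Omega$ is {\em admissible} if $\Omega\subseteq B_L({\sf o})$ is a nonempty open set of class $C^2$ and the principal curvatures of $S$ lie in $\Gamma$. Signs are chosen so that balls have positive curvatures. We set
$$
\delta(S)=\max_S|f(\kappa)-f_0| .
$$
This is at most the oscillation of $f(\kappa)$ if the value $f_0$ is attained on $S$. Our main result is the following.

\begin{theorem}\label{main}
For every $\tau>0$ there exist $\ep,C>0$ such that every admissible $S=\partial\Omega$ with $\delta=\delta(S)\le\ep$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $S=\{\exp_q((r+w(\xi))\xi):\xi\in T_q\MM,\ |\xi|=1\}$ for some $q\in\MM$, with
$$\|w\|_{C^1}\le C\delta;$$
\item[(ii)] $\Omega$ contains two balls of radius $r-C\delta$ whose centers are at distance at least $2r-\tau$.
\end{enumerate}
The constants depend only on $n,K,f,r,L$ and $\tau$.
\end{theorem}

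Thus linear stability can fail only through the appearance of a second whole bubble, and any hypothesis which leaves no room for it replaces the touching ball condition.

\begin{corollary}\label{cor}
For every $\tau>0$ there exist $\ep,C>0$, with the same dependence, such that {\rm(i)} holds whenever $S=\partial\Omega$ is admissible, $\delta(S)\le\ep$, and one of the following is satisfied:
\begin{enumerate}
\item[(a)] $|S|\le2|\partial B_r|-\tau$, or $|\Omega|\le2|B_r|-\tau$, or $\diam S\le4r-\tau$;
\item[(b)] any two points of $\Omega$ at distance at least $r/2$ from $S$ are joined by a path staying at distance at least $\tau$ from $S$.
\end{enumerate}
\end{corollary}

Condition (b) holds for connected hypersurfaces with a uniform touching ball condition. The linear rates are optimal, as one sees from ellipsoids and from pairs of spheres of radius slightly less than $r$. Two disjoint spheres show that the thresholds in (a) are optimal. In theorem \ref{main} the dependence on $L$ is necessary: in $\RR^3$, the tube of radius $r/2$ around a large circle has mean curvature close to $1/r$.

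Both statements follow from a description of the limits of almost solutions. The {\em reflection radius} of $\Omega$ about a point $z$ is the least $\mathcal R\ge0$ with this property: for every hyperplane at distance greater than $\mathcal R$ from $z$, the part of $\overline\Omega$ beyond the hyperplane is reflected into $\Omega$. We call $z$ a {\em base point} if $K\le0$, or if $K=1$ and $d(z,{\sf o})<\frac\pi2-L$.

\begin{theorem}\label{bubbling}
Let $S_j=\partial\Omega_j$ be admissible, with $\delta_j=\delta(S_j)\to0$. Pass to a subsequence such that $\MM\setminus\Omega_j$ converges in the Hausdorff distance to a closed set $\mathcal C$. Let $q^1,\dots,q^m$ be the centers of those components of $\MM\setminus\mathcal C$ which are balls of radius $r$ (the {\em bubbles}). Then $m\ge1$ and $\liminf|S_j|\ge m|\partial B_r|$. Moreover, for every base point $z$:
\begin{enumerate}
\item[(a)] the reflection radius of $\Omega_j$ about $z$ converges to $\max_id(z,q^i)$;
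\item[(b)] if this maximum is attained at only one center $q$, then $\Omega_j$ contains a ball of radius $r-O(\delta_j)$ whose center tends to $q$.
\end{enumerate}
If $K=0$, the critical position of the moving planes in any direction $v$ converges to $\max_i\langle q^i,v\rangle$.
\end{theorem}

So, in the limit, the moving planes can be stopped only by the center of a bubble. To our knowledge this is the first bubbling theorem for curvature functions without a divergence structure.

We point out three limitations. We do not prove that the bubbles exhaust $\Omega_j$ when $m\ge2$, which is known for the Euclidean mean curvature \cite{CM}. Some concave functions allowed in \cite{CRV}, such as $H_2/H_1$, satisfy neither (U) nor (D). Finally, \eqref{L} is more restrictive than $L<\frac\pi2$.

The classical method stops either at an interior tangency or at a point of the critical hyperplane. Without curvature bounds, the second event may happen at an arbitrarily small scale, where the Harnack and Hopf estimates of \cite{CRV} give nothing. Our main step shows that an almost tangency at a {\em definite} distance from the hyperplane always exists. We maximize a function of two points and a hyperplane, and we gain a strictly positive term by rotating the hyperplane as the points move.

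Several ingredients are borrowed. The reflection radius goes back to Chow and Gulliver \cite{CG}. Reflection is phrased as a maximum principle for midpoints of chords in \cite{KKS}, and other two-point arguments are surveyed in \cite{Br}. Our penalization is modelled on the Ishii--Lions method \cite{IL} and on Caffarelli's convolutions with variable radius \cite{Ca}. We also use Bony's propagation argument \cite{Bo}, half-relaxed limits \cite{BP} and the normal map of Montiel and Ros \cite{MR}. The last inequality in (D) is a variant of a condition of Trudinger \cite{Tr}; its verification for concave $f$ is close to \cite{Yu}.

The paper is organized as follows. In section \ref{moving} we rewrite the moving planes in terms of pairs of points. In section \ref{local} we deal with small scales. In section \ref{one} we show that the almost tangency takes place along a whole hemisphere. In section \ref{global} we obtain the bubbles and the linear rate, and in section \ref{final} we conclude.

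We use linear models. If $K=0$, then $\MM=\RR^{n+1}$. If $K=\pm1$, then $\MM$ is the quadric $\langle x,x\rangle=K$ in $\RR^{n+2}$ (the sheet $x_0>0$ if $K=-1$), where $\langle x,y\rangle=Kx_0y_0+\sum_{i\ge1}x_iy_i$. For $x,y\in\MM$ we write $|x-y|=\langle x-y,x-y\rangle^{1/2}$. We put $V(z,x)=1$ if $K=0$ and $V(z,x)=K\langle z,x\rangle$ otherwise, so that $V=\cn d$ on $\MM\times\MM$.

\section{The method of the moving planes}\label{moving}
We identify an oriented hyperplane with the affine function $u$ vanishing on it whose linear part is $\langle\cdot,E\rangle$, with $\langle E,E\rangle=1$. If $K\ne0$, then $u$ is linear. On $\MM$, $u$ is $\sn$ of the signed distance from the hyperplane. These functions form a manifold $\mathcal H$. Its tangent vectors at $u$ are the affine (if $K\neq0$, linear) functions $\dot u$ with linear part $\langle\cdot,\dot E\rangle$, $\dot E\perp E$.

The reflection is $\sigma_ux=x-2u(x)E$, and it acts on vectors by $\sigma\xi=\xi-2\langle\xi,E\rangle E$. Two distinct points $x,y$ are exchanged by their bisector
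\begin{equation}\label{bisector}
u_{xy}(X)=\frac{|X-y|^2-|X-x|^2}{2|x-y|}.
\end{equation}
The cap $\overline\Omega\cap\{u>0\}$ fails to be reflected into $\Omega$ exactly when $u=u_{xy}$ for a pair in
$$
\mathcal P(\Omega)=\{(x,y):\ x\in\overline\Omega,\ y\in\MM\setminus\Omega,\ x\ne y\}.
$$

Fix a closed ball $\mathcal B$ of base points, centered at ${\sf o}$, with radius greater than $L-r$. This is possible by \eqref{L}. Let $\widehat{\mathcal B}$ be its convex hull in the ambient vector space. There is $c_0\in(0,1)$ such that $V\ge c_0$ on $\widehat{\mathcal B}\times\overline B_L({\sf o})$. We measure how far a hyperplane has moved as follows.

\begin{definition}
{\rm A {\em gauge} is a function on $\mathcal H$ of the form
$$
\Xi(u)=-u(p)-\chi\big(u(z)-u(p)\big),\qquad p,z\in\mathcal B,
$$
where $\chi$ is smooth, $0\le\chi'\le1$, and either $\chi\equiv0$ or $\chi(t)\ge\max(t,0)$ for all $t$.}
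\end{definition}

With $z_u=(1-\chi')p+\chi'z\in\widehat{\mathcal B}$ we have
\begin{equation}\label{dXi}
d\Xi_u(\dot u)=-\dot u(z_u),\qquad \Xi(u)\le-u(z_u).
\end{equation}
Let $\gamma$ be a unit speed geodesic and let $u_t$ be the hyperplane through $\gamma(t)$ with normal $\gamma'(t)$. Then $\dot u_t=-V(\cdot,\gamma(t))$, so
\begin{equation}\label{translate}
\tfrac{d}{dt}\,\Xi(u_t)\ge c_0\qquad\text{whenever }\gamma(t)\in\overline B_L({\sf o}).
\end{equation}

\begin{lemma}\label{foot}
Let $x\in\overline B_L({\sf o})$, $u(x)\ge0$ and $\Xi(u)\ge-c_0/2$, and put $\bar x=x-u(x)E$. Then $u$ lies in a fixed compact subset of $\mathcal H$, and $V(z_u,\bar x)\ge c_0/2$. Moreover there are $q_u\in\MM$ and $\varkappa>0$ such that
$$
u(q_u)=0,\qquad d\Xi_u(\dot u)=-\varkappa\,\dot u(q_u),\qquad \cn d(x,q_u)>0 .
$$
In particular $d\Xi_u\neq0$.
\end{lemma}
\begin{proof}
By \eqref{dXi}, $u\le c_0/2$ at some point of $\mathcal B$. Since $u(x)\ge0$, the hyperplane is at bounded distance from ${\sf o}$. If $K\le0$, then $V(z_u,\bar x)\ge1$, because $\bar x=(x+\sigma_ux)/2$. If $K=1$, then
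$$V(z_u,\bar x)=V(z_u,x)-u(x)u(z_u)\ge c_0/2 .$$
Define $q_u$ by $z_u-u(z_u)E=\varkappa q_u$, with $\varkappa=1$ if $K=0$. Then $\dot u(z_u)=\varkappa\dot u(q_u)$ and $\varkappa\cn d(x,q_u)=V(z_u,\bar x)$.
\end{proof}

From now on $S_j=\partial\Omega_j$ are admissible and $\delta_j=\delta(S_j)\to0$. We consider gauges $\Xi_j$ with fixed $z,\chi$ and with $p_j\to p$, and we call $\Xi$ their limit. We set
$$
T_j(x,y)=\Xi_j(u_{xy}),\qquad T(x,y)=\Xi(u_{xy}),\qquad R_j=\sup_{\mathcal P(\Omega_j)}T_j .
$$
If $\chi\equiv0$, then $R_j$ is $\sn$ of the reflection radius about $p_j$. In sections \ref{local} and \ref{one} we assume that
\begin{equation}\label{setup}
R_j\to R\ge0,\qquad 0<\ep_j\to0,\qquad \delta_j/\ep_j\to0 .
\end{equation}
The positive constants $c,C$, and those implicit in $O(\cdot)$, are independent of $j$. We write $a\sim b$ for $cb\le a\le Cb$.

\section{Local quantitative estimates}\label{local}
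We begin with two algebraic lemmas.

\begin{lemma}\label{examples}
Let $\Gamma$ be convex and let $f$ be positive and concave, with $f\ge a(\kappa_1\cdots\kappa_n)^{1/n}$ on $(0,\infty)^n$ for some $a>0$. Then {\rm(D)} holds.
\end{lemma}
\begin{proof}
For $w\in\Gamma$ and $t>0$ we have $0<f(tw)\le f(\kappa)+\sum f_i(\kappa)(tw_i-\kappa_i)$. Letting $t\to0$ and $t\to\infty$ we get
$$
\sum f_i\kappa_i\le f,\qquad \sum f_iw_i\ge0,\qquad \sum f_iw_i\ge a\Big(\prod w_i\Big)^{1/n}\ \text{ if all }w_i>0 .
$$
The choices $w_i=1/f_i$ and $w=\kappa$ give the first two inequalities in (D). We also see that $\sum f_i\ge a$ and $0\notin\Gamma$.

Let $\kappa_1\le\dots\le\kappa_n$, so that $f_1\ge\dots\ge f_n$. If $\kappa_i\le-\kappa_1/n$, then $\kappa_1+\dots+\kappa_i\le0$. Averaging the first $i$ entries, and then increasing entries, we find that $w=(0,\dots,0,1,\dots,1)$, with $i$ zeros, belongs to $\Gamma$. So does $w-\eta(1,\dots,1)$ for some $\eta=\eta(\Gamma)>0$. Hence $\eta a\le\eta\sum_kf_k\le\sum_{k>i}f_k\le nf_i$.
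\end{proof}

For a symmetric matrix $A$ with eigenvalues $\kappa\in\Gamma$ we write $F(A)=f(\kappa)$. The function $F$ is $C^1$, and $DF(A)$ has eigenvalues $f_i$ in an eigenbasis of $A$.

\begin{lemma}\label{algebra}
Let $F(A)$ and $F(\hat A)$ be within $\delta$ of $f_0$. Assume that $A\ge\alpha\hat A+Q$ with $Q\ge0$, and that $\eta=\delta+|\alpha-1|$ is small.
\begin{enumerate}
\item[(a)] Under {\rm(D)}, or under {\rm(U)} if $|\hat A|\le C$, we have $(\det Q)^{1/n}\le C\eta$.
\item[(b)] Under {\rm(D)}, no unit vector $e$ satisfies both $\hat A(e,e)\le-2$ and $Q\ge e\otimes e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $\sum f_i\kappa_i$ gives $|F(\alpha\hat A)-f_0|\le C\eta$. By monotonicity, $F$ stays within $C\eta$ of $f_0$ along $\alpha\hat A+tQ$, $0\le t\le1$. Its derivative along this segment is at least $n(\det DF\,\det Q)^{1/n}$. This proves (a).

For (b) we use the segment $\alpha\hat A+t\,e\otimes e$. In an eigenbasis of any of these matrices, $\sum\kappa_ie_i^2<0$, so $\kappa_1:=\min\kappa_i<0$. Let $\omega$ be the sum of the $e_i^2$ with $\kappa_i\le\lambda|\kappa_1|$. Then $-\omega+\lambda(1-\omega)<0$, so $\omega\ge\lambda/2$. Thus the derivative of $F$ is at least $\lambda^2/2$, which is impossible for small $\eta$.
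\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{key}
Assume \eqref{setup}. There are $(x_j,y_j)\in\mathcal P(\Omega_j)$ with
$$
\liminf|x_j-y_j|>0,\qquad T_j(x_j,y_j)\ge R_j-O(\ep_j).
$$
\end{proposition}
\begin{proof}
We take $j$ large and usually drop it. Let $\beta=\frac1{2n}$ under (D), and $\beta=\frac13$ under (U).

\smallskip
{\em Step 1: penalization.} For $u\in\mathcal H$, $x\in\overline\Omega$ with $u(x)>0$, and $y\notin\Omega$, put
$$
\mathcal F(u,x,y)=\Xi_j(u)-\ep\Big(\frac{|y-\sigma_ux|}{\ep\,u(x)^{1+\beta}}\Big)^{1/\beta},\qquad R'=\sup\mathcal F\ge R_j .
$$
We claim that $R'$ is attained. In this step only, constants may depend on $j$.

Along a maximizing sequence $u$ stays in a compact set, and $|y-\sigma_ux|\le Cu(x)^{1+\beta}$. So we only have to exclude that $u(x)\to0$. In that case $x-y=2u(x)E+o(u(x))$. Hence, along a subsequence, $x,y\to x_0\in S$ and $u\to u_0$, where
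$$u_0(x_0)=0,\qquad \langle\nu_{x_0},E_0\rangle\le0,\qquad R'\le\Xi_j(u_0).$$
Here $\nu$ is the outward unit normal. Let $\gamma(t)=\exp_{x_0}(tE_0)$. Since $S$ is $C^2$, there is $x_t\in\overline\Omega$ within $O(t^2)$ of $\gamma(2t)$. By \eqref{translate},
$$
\mathcal F(u_t,x_t,x_0)\ge\Xi_j(u_0)+\tfrac{c_0}2t-Ct^{(1-\beta)/\beta}>R'
$$
for small $t>0$, a contradiction.

Let $(u,x,y)$ be a maximum point, and put
$$
h=u(x),\qquad D=|y-\sigma_ux|,\qquad s=\Xi_j(u)-R',\qquad \psi(s,h)=\ep^{1-\beta}s^\beta h^{1+\beta}.
$$
Since $d\Xi_j\ne0$ at $u$ and $1/\beta>1$, we have $D>0$, and therefore $s>0$. Moreover $s,h\le C$. The function $G=D-\psi(s,h)$ of $(u,x,y)$ has a local minimum, equal to zero, at our point. With $g=\psi_{hh}$ we have there
\begin{equation}\label{homog}
s\psi_s=\beta D,\qquad h\psi_h=(1+\beta)D,\qquad hg=\beta\psi_h,\qquad\psi_h\to0 .
\end{equation}

\smallskip
{\em Step 2: first variation.} Set
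$$
N=\frac{y-\sigma_ux}{D},\qquad \mu=\psi_h-2\langle N,E\rangle,\qquad N'=N+\mu E=\sigma N+\psi_hE .
$$
These quantities are bounded. If $(u,x,y)$ moves with velocity $(\dot u,\xi,\zeta)$, then $\dot h=\dot u(x)+\langle\xi,E\rangle$ and $\dot s=-\dot u(z_u)$. The velocity of $y-\sigma_ux$ is
$$
W=\zeta-\xi+2\dot hE+2h\dot E .
$$
Hence $\dot G=\langle N,\zeta\rangle-\langle N',\xi\rangle+2h\langle N,\dot E\rangle-\mu\dot u(x)-\psi_s\dot s$. As $u$ is unconstrained,
\begin{equation}\label{mirror}
\psi_s\dot s=2h\langle N,\dot E\rangle-\mu\,\dot u(x)\qquad\text{for every }\dot u .
\end{equation}
If $K\neq0$, then $\langle N,y\rangle=-\langle N,\sigma_ux\rangle=D/2$ and $\langle N',x\rangle=(\frac12+\beta)D$. We choose $\dot u=V(\cdot,\bar x)$ in \eqref{mirror}, so that $\dot E=K\bar x$ and $\dot u(x)=1-Kh^2$. With \eqref{homog} this gives
\begin{equation}\label{mu}
\mu=\big(V(z_u,\bar x)+Khs\big)\psi_s .
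\end{equation}
In particular $|\mu|\le C\psi_s$.

If $\langle N,E\rangle^2\le\frac12$, the choice $\dot E=N-\langle N,E\rangle E$ in \eqref{mirror} gives $h\le C\psi_s$. Otherwise $|\mu|\ge1$, and again $h\le C\psi_s$. By the form of $\psi$, this implies $s\le C\ep$ and $D\le C\ep$.

If $\liminf h>0$, then $u_{xy}=u+O(\ep)$ and $\Xi_j(u)\ge R_j$, so the proposition follows. We therefore assume that $h\to0$ along a subsequence, and we look for a contradiction. By \eqref{mu} and lemma \ref{foot},
\begin{equation}\label{sizes}
\mu\sim\psi_s,\qquad ch\le\mu\le C,\qquad D\sim s\mu,\qquad D^2\le C\mu\psi_h .
\end{equation}
We have $\langle N',N'\rangle=1+\mu\psi_h$. So the projections of $N'$ on $T_x\MM$ and of $N$ on $T_y\MM$ do not vanish. By minimality, $x,y\in S$ and these projections are $a\nu_x$ and $b\nu_y$, with
\begin{equation}\label{ab}
a,b=1+O(\mu\psi_h).
\end{equation}
Let $v$ be the projection of $E$ on $T_xS$, and write $\xi_E=\langle\xi,E\rangle=\langle\xi,v\rangle$ for $\xi\in T_xS$. Since $\langle N',E\rangle=(\mu+\psi_h)/2$,
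\begin{equation}\label{v}
E=v+\langle E,\nu_x\rangle\nu_x+Khx,\qquad\langle E,\nu_x\rangle=O(\mu+\psi_h).
\end{equation}

We next construct a linear isometry $J\colon T_xS\to T_yS$ such that
\begin{equation}\label{J}
J\xi=\sigma\xi+O(\psi_h^2|\xi_E|)\quad\text{modulo }N .
\end{equation}
For $\xi\in T_xS$ we have $\langle\sigma\xi,N\rangle=-\psi_h\xi_E$. The reflection along $N$ maps $\sigma\xi$ to $\xi_1=\sigma\xi+2\psi_h\xi_EN\in T_y\MM$. The projection of $\xi_1$ on $T_yS$ is $P\xi=\xi_1-b^{-1}\psi_h\xi_E\nu_y$. Since $b\nu_y=N+O(D)$ and $D\le C\psi_h$, the map $P$ satisfies \eqref{J}. Moreover $P^*P=I-b^{-2}\psi_h^2\,v\otimes v$. Hence $J=P(P^*P)^{-1/2}$ satisfies \eqref{J} too.

Let $A$ be the second fundamental form at $x$, let $A_y$ be the one at $y$, and put $\hat A=J^*A_yJ$.

\smallskip
{\em Step 3: second variation.} We move $x$ and $y$ on $S$, with
$$\ddot x=-A(\xi,\xi)\nu_x-K|\xi|^2x,\qquad \ddot y=-A_y(\zeta,\zeta)\nu_y-K|\zeta|^2y,$$
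and we move $u$ with $\ddot u=O(|\dot u|^2)$. Let $W^\perp=W-\langle W,N\rangle N$, and let $\psi''$ be the Hessian of $\psi$ evaluated on $(\dot s,\dot h)$. Then
$$
0\le\ddot G=\frac{\langle W^\perp,W^\perp\rangle}D+\langle N,\ddot y-\ddot x+4\dot h\dot E+2h\ddot E\rangle-\mu\ddot h-\psi_s\ddot s-\psi'',
$$
where $\ddot h=\langle\ddot x,E\rangle+2\langle\xi,\dot E\rangle+\ddot u(x)$. By \eqref{sizes} this yields
\begin{multline}\label{second}
aA(\xi,\xi)-bA_y(\zeta,\zeta)\ge\psi''+2\mu\langle\xi,\dot E\rangle-4\dot h\langle N,\dot E\rangle\\
-\frac{\langle W^\perp,W^\perp\rangle}D-C\mu|\dot u|^2-Cs\mu\,(|\xi|^2+|\zeta|^2).
\end{multline}

Now we rotate the hyperplane along with $x$. Given $\xi\in T_xS$ and $|t|\le1$, we choose
$$
\dot u(X)=t\big(\langle X-x,\xi\rangle-\xi_E\,u(X)\big),\qquad\zeta=(1-2th)J\xi .
$$
Then $\dot E=t(\xi-\xi_EE)$, $\dot u(x)=-th\xi_E$ and $\dot h=(1-th)\xi_E$, so that
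$$W=(1-2th)(J\xi-\sigma\xi).$$
Using $\langle N',\xi\rangle=0$ and then \eqref{mirror}, we find
$$
\langle N,\dot E\rangle=\langle N',\dot E\rangle=-\tfrac t2(\mu+\psi_h)\xi_E,\qquad \psi_s\dot s=-th\psi_h\xi_E .
$$
Thus $\dot s=O(s|\xi_E|)$, and $\psi''=(1+O(h))g\xi_E^2$. By \eqref{J} and \eqref{homog}, $\langle W^\perp,W^\perp\rangle/D=O(\psi_h^2)g\xi_E^2$. Finally
\begin{align*}
2\mu\langle\xi,\dot E\rangle-4\dot h\langle N,\dot E\rangle&=2t\mu(|\xi|^2-\xi_E^2)+2t(1-th)(\mu+\psi_h)\xi_E^2\\
&=(2t+O(t^2))\mu|\xi|^2+O(h)g\xi_E^2 .
\end{align*}
Therefore \eqref{second} gives, for $|t|\le1$,
\begin{equation}\label{matrix}
aA\ge b(1-2th)^2\hat A+\mu(2t-Ct^2-Cs)I+\tfrac12g\,v\otimes v .
\end{equation}
In particular there are constants $C_1,t_0>0$ such that, for $C_1s\le t\le t_0$,
\begin{equation}\label{gain}
A\ge\alpha\hat A+t\mu I+\tfrac14g\,v\otimes v,\qquad |\alpha-1|\le C(th+\mu\psi_h),
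\end{equation}
where $\alpha=(1-2th)^2b/a$.

\smallskip
{\em Step 4: contradiction under {\rm(D)}.} Lemma \ref{algebra}(a) and \eqref{gain} with $t=t_0$ show that $\mu\to0$. Hence $|v|\to1$ by \eqref{v}. Up to a subsequence, there are two cases.

{\em Case 1: $s/h\to\infty$.} Here $h\le C\mu=o(\psi_h)$, so $g\to\infty$. In \eqref{second} we take $\xi=0$, $\dot u=V(\cdot,\bar x)$ and $\zeta=2Jv$. Then $\dot h=1-Kh^2$ and $\dot s=O(1)$, so $\psi''=(1+o(1))g$. Modulo $N$, \eqref{J} and \eqref{v} give
$$
W=2\sigma(v-E)+O(\psi_h^2+h)=-2\langle E,\nu_x\rangle\sigma\nu_x+O(\psi_h^2+h).
$$
Since $\langle E,\nu_x\rangle=O(\psi_h)$ and $a\sigma\nu_x=N+O(\psi_h)$, we get $W^\perp=o(\psi_h)$. Thus $\langle W^\perp,W^\perp\rangle/D=o(g)$, and \eqref{second} gives $\hat A(v,v)\to-\infty$. Together with \eqref{gain}, this contradicts lemma \ref{algebra}(b).

{\em Case 2: $s\le Ch$.} From $\psi_s\le C$ we get $s/\ep\ge ch^{(1+\beta)/(1-\beta)}\ge ch^2$. Since $\beta=\frac1{2n}\le\frac14$,
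\begin{equation}\label{lower}
g\sim\ep\Big(\frac s\ep\Big)^\beta h^{\beta-1}\ge c\ep,\qquad \mu^{n-1}g\sim\ep\Big(\frac{\ep h}s\Big)^{n-3/2}\ge c\ep^n .
\end{equation}
Fix a small $\vartheta>0$ and let $t=\min(t_0,\vartheta g/\mu)$. This value is allowed in \eqref{gain}, because $g/\mu\sim s/h^2$. By lemma \ref{algebra}(a),
$$
Y:=\big((t\mu)^{n-1}g\big)^{1/n}\le C(\delta+th+\mu\psi_h).
$$
The term $\mu\psi_h=\mu hg/\beta$ is both $o(\mu)$ and $o(g)$, hence it is $o(t\mu)$. Also $th\le Ct\mu$ and $t\mu\le\vartheta^{1/n}Y$. For small $\vartheta$ we conclude that $Y\le C\delta$. But \eqref{lower} gives $Y\ge c\ep$, which contradicts \eqref{setup}.

\smallskip
{\em Step 5: contradiction under {\rm(U)}.} For $\beta=\frac13$ we have $g\sim\ep\mu^{-1/2}$. So $g\ge c\ep$ and $\mu g\to0$. By \eqref{ab} there is $t=O(\mu g)$ with $b(1-2th)^2=a$. Since $s\mu\sim h^2g\le C\mu^2g$, \eqref{matrix} becomes
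\begin{equation}\label{unif}
A\ge\hat A-C\mu^2gI+\tfrac14g\,v\otimes v .
\end{equation}
Let $k_i$ and $\hat k_i$ be the increasingly ordered eigenvalues of $A$ and $\hat A$. Then $k_i\ge\hat k_i-o(1)$, and uniform ellipticity forces $k_i-\hat k_i\to0$. It also gives $\hat k_1\le C$.

For $t=t_0$ we have $1-Ch\le\alpha\le1$ in \eqref{gain}. So $k_1\ge\hat k_1-Ch+t_0\mu$. Hence $\mu\to0$ and $|v|\to1$. Now \eqref{unif} gives $2\delta\ge F(A)-F(\hat A)\ge cg\ge c\ep$, which contradicts \eqref{setup}.
\end{proof}

\section{Approximate symmetry in one direction}\label{one}
Assume \eqref{setup}. Let $\mathcal Z$ be the set of pairs $(x,y)$, $x\neq y$, which are limits along some subsequence of pairs $(x_j,y_j)\in\mathcal P(\Omega_j)$ with
$$
T_j(x_j,y_j)\ge R_j-o(\ep_j).
$$
This set is closed off the diagonal, and $T=R$ on it. It is nonempty, by proposition \ref{key} applied to a sequence $\ep_j'=o(\ep_j)$ with $\delta_j=o(\ep_j')$. The main result of this section is the following.

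\begin{theorem}\label{hemisphere}
There is $u\in\mathcal H$ with $\Xi(u)=R$ such that $(x,\sigma_ux)\in\mathcal Z$ for every $x\in\partial B_r(q_u)$ with $u(x)>0$.
\end{theorem}

We first record the information carried by a test function.

\begin{lemma}\label{test}
Let $\varphi$ be smooth, and let $\varphi|_{\mathcal Z}$ have a strict local maximum at $P_0=(x_0,y_0)$. Put $u_0=u_{x_0y_0}$ and $k=\ct d(x_0,q_{u_0})>0$. Along a subsequence there are points $P_j=(x_j,y_j)\in S_j\times S_j$, isometries $J\colon T_{x_j}S_j\to T_{y_j}S_j$, and numbers $k^j$ and $\theta_j>0$, such that
$$P_j\to P_0,\qquad J-\sigma_{u_0}\to0,\qquad k^j\to k,\qquad\theta_j\to0,\qquad\delta_j=o(\theta_j).$$
Moreover $A=A_{x_j}$ and $\hat A=J^*A_{y_j}J$ satisfy, for $|t|\le\frac12$,
\begin{multline}\label{finite}
A(\xi,\xi)\ge(1-t)\hat A(\xi,\xi)+\big(tk^j-Ct^2-C\theta_j|d\varphi(P_j)|\big)|\xi|^2\\
+a^{-1}\theta_j\nabla^2\varphi(P_j)[(\xi,\varrho J\xi)] .
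\end{multline}
Here $a\sim1$ and $\varrho^2=1-t+o(1)$. Under {\rm(U)}, also $|\hat A|\le C$. The constants do not depend on $\varphi$.
\end{lemma}
\begin{proof}
Take $P_j'\to P_0$ as in the definition of $\mathcal Z$. Choose $\theta_j=o(\ep_j)$ such that $R_j-T_j(P_j')+\delta_j=o(\theta_j)$. Let $P_j$ maximize $T_j+\theta_j\varphi$ among the pairs of $\mathcal P(\Omega_j)$ in a small closed neighborhood of $P_0$. Then $R_j-T_j(P_j)=O(\theta_j)$ and $\varphi(P_j)\ge\varphi(P_0)-o(1)$. So the cluster points of $P_j$ lie in $\mathcal Z$, and $P_j\to P_0$.

Write $P_j=(x,y)$ and $u=u_{xy}$. Let $q=q_u$ and $\varkappa$ be given by lemma \ref{foot} for $\Xi_j$. Put $\rho=d(q,x)=d(q,y)$, $k^j=\ct\rho$ and $\Phi=\frac12|\cdot-q|^2$. The function $u'\mapsto\Xi_j(u')+\varkappa u'(q)$ is critical at $u$, and $u_{x'y'}=u$ if $y'=\sigma_ux'$. So by \eqref{bisector}
$$
T_j(x',y')=T_j(x,y)+\varkappa\,\frac{\Phi(x')-\Phi(y')}{|x'-y'|}+O(|y'-\sigma_ux'|^2).
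$$
Put $a_0=\varkappa\sn\rho/|x-y|$. The gradient of $T_j$ at $P_j$ is $a_0(\partial_\rho,-\partial_\rho)$. For $\xi,\zeta$ tangent to $\partial B_\rho(q)$,
$$
\nabla^2T_j[(\xi,\zeta)]=a_0k^j(|\xi|^2-|\zeta|^2)+O(|\zeta-\sigma\xi|^2).
$$

Let $\omega=\theta_j|d\varphi(P_j)|$. By maximality $x,y\in S_j$, and the gradient of $T_j+\theta_j\varphi$ is $(a\nu_x,-b\nu_y)$. Here $a,b=a_0+O(\omega)$, and both normals equal $\partial_\rho+O(\omega)$. So there is an isometry $J=\sigma+O(\omega)$ between the tangent spaces. The second order condition reads
$$
aA(\xi,\xi)-bA_y(\zeta,\zeta)\ge\nabla^2(T_j+\theta_j\varphi)[(\xi,\zeta)].
$$
The choice $\zeta=\varrho J\xi$ with $\varrho^2=(1-t)a/b$ gives \eqref{finite}. The choice $\xi=0$ gives $\hat A\le CI$, which under (U) implies $|\hat A|\le C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{hemisphere}]
{\em Step 1: $d(x_0,q_{u_0})=r$ for every $P_0\in\mathcal Z$.} We apply lemma \ref{test} with $\varphi=-d(\cdot,P_0)^2$. The ordered eigenvalues of $A$ and $\hat A$ satisfy
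\begin{equation}\label{eigen}
k_i\ge\hat k_i+t(k-\hat k_i)-Ct^2-o(1),\qquad|t|\le\tfrac12 .
\end{equation}
Suppose that $|\hat k_l-k|\ge\eta>0$ for some $l$, along a subsequence. Choosing $t=\pm t_1$, with $t_1=t_1(\eta)>0$ small, we get $k_l\ge\hat k_l+\frac{t_1}2|\hat k_l-k|$ for large $j$. Hence, for $0<t<t_1/4$,
$$
k_l-(1-t)\hat k_l\ge\big(\tfrac{t_1}2-t\big)|\hat k_l-k|\ge t_1\eta/4 .
$$
For the other indices, \eqref{eigen} gives $k_i-(1-t)\hat k_i\ge tk/2$, if $t$ is small and $j$ is large. Lemma \ref{algebra}(a), applied to diagonal matrices, now gives $(t^{n-1}t_1\eta)^{1/n}\le Ct$. This is false for small $t$. Therefore $\hat k_i\to k$ for all $i$. So $f(k,\dots,k)=f_0$, that is $k=\ct r$.

\smallskip
{\em Step 2: propagation.} We use $(u,x)=(u_{xy},x)$ as coordinates on pairs. By step 1, each nonempty fiber $\mathcal Z_u=\{x:(u,x)\in\mathcal Z\}$ is a relatively closed subset of the open hemisphere $\partial B_r(q_u)\cap\{u>0\}$.

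Suppose that a nonempty fiber $\mathcal Z_{u_1}$ is not the whole hemisphere. Then some point $X\notin\mathcal Z_{u_1}$ of the hemisphere has a unique nearest point $x_1\in\mathcal Z_{u_1}$. For large $M$, the function
$$\varphi(u,x)=-|x-X|^2-M|u-u_1|^2$$
has a local maximum on $\mathcal Z$ at a point $P_0=(u_0,x_0)$ close to $(u_1,x_1)$. Its derivative along $\partial B_r(q_{u_0})$ does not vanish there. Subtracting $d(\cdot,P_0)^2$ and a constant, we make the maximum strict and equal to zero.

We apply lemma \ref{test} to $e^{\Lambda\varphi}/\Lambda$. At $P_0$ this function has differential $d\varphi$ and Hessian $\nabla^2\varphi+\Lambda\,d\varphi\otimes d\varphi$. We take $t=C_2\theta_j$ in \eqref{finite}, with $C_2$ large and independent of $\Lambda$. For large $j$ we obtain
$$
A\ge(1-C_2\theta_j)\hat A+\theta_jI+c\Lambda\theta_j\,v\otimes v,
$$
where $\langle v,\xi\rangle=d\varphi(\xi,\varrho J\xi)$. The vector $v$ tends to the gradient of $\varphi$ along the hemisphere, so $|v|\ge c$. Lemma \ref{algebra}(a) gives $\Lambda^{1/n}\theta_j\le C\theta_j$, which is false for large $\Lambda$.
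\end{proof}

\section{Global approximate symmetry}\label{global}
We now assume that $\MM\setminus\Omega_j\to\mathcal C$ and $\overline\Omega_j\to\mathcal K$ in the Hausdorff distance. Then $\mathcal K\cup\mathcal C=\MM$. Bubbles are disjoint and contained in $\overline B_L({\sf o})$. So there are finitely many of them, and their centers are interior to $\mathcal B$. The boundary of a bubble lies in $\mathcal K\cap\mathcal C$, hence its points are limits of points of $S_j$. For all gauges,
\begin{equation}\label{TR}
T(x,y)\le\liminf R_j\qquad\text{for }x\in\mathcal K,\ y\in\mathcal C,\ x\ne y .
\end{equation}

\begin{proposition}\label{ball}
Let $u$ be as in theorem \ref{hemisphere}. Then $B_r(q_u)$ is a bubble. Moreover $R$ is the maximum of $\Xi$ over the hyperplanes passing through the center of some bubble.
\end{proposition}
\begin{proof}
Let $\gamma$ be the geodesic starting with velocity $E$ from a point of $B_r(q_u)\cap\{u=0\}$. It meets $\partial B_r(q_u)$ at two points $\gamma(\pm t_1)$. By theorem \ref{hemisphere}, $\gamma(t_1)\in\mathcal K$ and $\gamma(-t_1)\in\mathcal C$. The upper half ball lies in $\overline B_L({\sf o})$ by convexity, so \eqref{translate} applies on $[0,t_1]$.

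For $|t|<t_1$ we get $T(\gamma(t_1),\gamma(t))>R$, so $\gamma(t)\notin\mathcal C$ by \eqref{TR}. For $t$ slightly greater than $t_1$ we get $T(\gamma(t),\gamma(-t_1))>R$, so $\gamma(t)\notin\mathcal K$. Hence $\gamma(t_1)\in\mathcal C$. Thus $B_r(q_u)$ is disjoint from $\mathcal C$, and its boundary lies in $\mathcal C$. The last assertion follows by applying \eqref{TR} to antipodal points on the boundary of any bubble.
\end{proof}

We turn to the rate. Let $q$ be the center of a bubble. Let $q_j$ maximize $d(\cdot,\MM\setminus\Omega_j)$ on $\overline B_{r/2}(q)$, and let $r_j$ be the maximum. Then $q_j\to q$ and $r_j\to r$. At a point of $S_j\cap\partial B_{r_j}(q_j)$ all the curvatures are at most $\ct r_j$. Therefore
\begin{equation}\label{upper}
r_j\le r+C\delta_j .
\end{equation}
We take $p_j=q_j$ in the gauges, and we consider two situations.

\smallskip
(A) {\em There is only one bubble.} We take $\chi\equiv0$. We let $\mathcal O=\mathbb S^n$ be the unit sphere of $T_q\MM$, and $e\in\mathbb S^n$ is arbitrary.

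\smallskip
(B) {\em There are several bubbles, and $q$ is the only center farthest from some $z\in\mathcal B$.} Put $R_0=\sn d(z,q)$, and fix $\eta>0$ with $\sn d(z,q')<R_0-2\eta$ for all the other centers $q'$. We choose $\chi$ vanishing exactly on $(-\infty,\eta-R_0]$, with $\chi(t)\ge t+R_0-2\eta$. Let $e\in\mathbb S^n\subset T_q\MM$ point away from $z$, and let
$$\mathcal O=\{E\in\mathbb S^n:\langle E,e\rangle>1-\eta/R_0\}.$$
Then $\Xi<0$ on the hyperplanes through the other centers. On those through $q$ we have $u(z)=-R_0\langle E,e\rangle$. So $\Xi\le0$ there, with equality exactly when $E\in\overline{\mathcal O}$.

\smallskip
In both situations, \eqref{TR} and proposition \ref{ball} show that $R_j\to0$. They also show that the hyperplane of theorem \ref{hemisphere} has $q_u=q$ and $E\in\overline{\mathcal O}$. Furthermore $\Xi_j(u)\le-u(q_j)$. For large $j$, equality holds near any given hyperplane through $q$ with normal in $\mathcal O$.

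\begin{theorem}\label{linear}
In situations {\rm(A)} and {\rm(B)}, $\ep_j:=\max(r-r_j,R_j,0)=O(\delta_j)$.
\end{theorem}
\begin{proof}
Otherwise \eqref{setup} holds along a subsequence.

\smallskip
{\em Step 1: linearization.} Put $w_j=(d(\cdot,q_j)-r)/\ep_j$. For $\xi\in\mathbb S^n$ let $x_\xi=\exp_q(r\xi)$ and
\begin{align*}
\overline w(\xi)&=\sup\{\limsup w_j(x_j):\ x_j\in\overline\Omega_j,\ x_j\to x_\xi\},\\
\underline w(\xi)&=\inf\{\liminf w_j(y_j):\ y_j\notin\Omega_j,\ y_j\to x_\xi\}.
\end{align*}
By the compactness of $\Gamma$-convergence we may assume that each of these values is a limit along the whole sequence, for a suitable choice of points. The functions $\overline w$ and $\underline w$ are upper and lower semicontinuous, respectively, and $-1\le\underline w\le\overline w\le\infty$. By \eqref{upper}, $\min\underline w\le0$.

Let $\mathcal L=\Delta_{\mathbb S^n}+n$. Suppose that $\underline w-\varphi$ has a strict local minimum, equal to zero, at $\xi$. Minimizing $w_j-\varphi$ near $x_\xi$ on $\MM\setminus\Omega_j$, we find constants $c_j\to0$ such that the radial graph of $r+\ep_j(\varphi+c_j)$ about $q_j$ touches $S_j$ from inside, at points tending to $x_\xi$. The shape operator of this graph is
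$$
\ct r\,I-\ep_j(\sn r)^{-2}(\nabla^2\varphi+\varphi I)+o(\ep_j).
$$
At the touching point, the value of $F$ on this operator is at least $f_0-\delta_j$. Since the $f_i$ coincide at an umbilic, $\mathcal L\varphi(\xi)\le0$. So $\underline w$ is a viscosity supersolution of $\mathcal Lw=0$ on $\mathbb S^n$. In the same way, $\overline w$ is a subsolution on the open set where it is finite.

We use the following standard fact (see \cite{HL}, after dividing locally by a positive solution). On a connected open set, a lower semicontinuous viscosity supersolution which is not identically $+\infty$ is locally integrable, is a supersolution in distributions, and is determined by its values almost everywhere.

\smallskip
{\em Step 2: the reflection inequality.} If $x_j\to x_\xi$ and $y_j\to x_\zeta$ with $\xi\ne\zeta$, then \eqref{bisector} gives
\begin{equation}\label{quotient}
-u_{x_jy_j}(q_j)=(1+o(1))\,\ep_j\,\frac{w_j(x_j)-w_j(y_j)}{|\xi-\zeta|}.
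\end{equation}
Since $R_j\le\ep_j$, we obtain
\begin{equation}\label{refl}
\overline w(\xi)\le\underline w(\zeta)+|\xi-\zeta|\qquad\text{whenever }\frac{\xi-\zeta}{|\xi-\zeta|}\in\mathcal O .
\end{equation}
Let $\Sigma=\{\xi:\langle\xi,e\rangle>0\}$. For $\xi$ in a neighborhood of $\overline\Sigma$, the set of $\zeta$ allowed in \eqref{refl} is open and nonempty. Hence $\overline w$ is finite there. For $\xi$ near $\partial\Sigma$, this set has positive lower density at $\xi$. So $\overline w=\underline w$ at the Lebesgue points of $\underline w$ near $\partial\Sigma$.

\smallskip
{\em Step 3: the limit vanishes.} Near $\overline\Sigma$, both $\mathcal L\overline w$ and $-\mathcal L\underline w$ are nonnegative measures. Their sum $\mathcal L(\overline w-\underline w)$ vanishes near $\partial\Sigma$. The function $\langle\cdot,e\rangle$ is positive on $\Sigma$ and lies in the kernel of $\mathcal L$. Integrating it over $\Sigma$ against the sum, we get zero. So both measures vanish near $\overline\Sigma$, and $\overline w=\underline w$ on $\Sigma$ by analyticity.

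Now $-\mathcal L\underline w$ is a nonnegative measure on $\mathbb S^n$. It is supported where $\langle\cdot,e\rangle<0$, and it annihilates $\langle\cdot,e\rangle$. Hence it is zero, and $\underline w=\langle\cdot,b\rangle$ for some $b\in T_q\MM$.

Move the center $q_j$ by $\ep_jb$. This changes its distance from points tending to $x_\xi$ by $-\ep_j\langle\xi,b\rangle+o(\ep_j)$. By the definition of $\underline w$, the new center is at distance at least $r-o(\ep_j)$ from $\MM\setminus\Omega_j$. The choice of $q_j$ then gives $r_j\ge r-o(\ep_j)$. Thus $\underline w\ge0$, and $b=0$. We have shown that $\underline w\equiv0$, that $\overline w=0$ on $\Sigma$, and that $R_j=\ep_j$ for large $j$.

Let $E$ be the normal of the hyperplane given by theorem \ref{hemisphere}. Then $E\in\Sigma$; in situation (A) we arrange this by taking $e=E$. Along a subsequence there are pairs in $\mathcal P(\Omega_j)$ tending to $(x_E,x_{-E})$ with $T_j\ge(1-o(1))\ep_j$. By \eqref{quotient}, $\overline w(E)-\underline w(-E)\ge2$, a contradiction.
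\end{proof}

\section{Proof of the main results}\label{final}

\begin{proof}[Proof of theorem \ref{bubbling}]
The bubbles depend only on $\mathcal C$, so it is enough to argue along subsequences on which $\overline\Omega_j$ and $R_j$ converge. Choose $\mathcal B$ containing $z$, and take $\Xi_j(u)=-u(z)$. Exchanging two points of $S_j$ we see that $R_j\ge0$. Proposition \ref{ball} gives $m\ge1$ and $R=\max_i\sn d(z,q^i)$, which is (a). Theorem \ref{linear} gives (b).

If $K=0$, the critical position in the direction $v$ is
$$
m_j(v)=\sup\big\{\tfrac12\langle x+y,v\rangle:\ x\in\Omega_j,\ y\notin\Omega_j,\ x-y\in(0,\infty)v\big\}.
$$
By (a), $\limsup m_j(v)\le\langle z,v\rangle+\max_i|z-q^i|$. For $z=-tv$ and $t\to\infty$, the right side tends to $\max_i\langle q^i,v\rangle$. For the opposite inequality take $y_j\notin\Omega_j$ tending to $q^i-rv$, and $x_j=y_j+tv$ with $t<2r$ close to $2r$.

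It remains to bound the area. Fix a center $q$ and a small $\eta>0$. Let $Y_j\subseteq S_j$ be the set of nearest points to points of $B_\eta(q)$. For large $j$, the corresponding distances $d$ lie in $[r-\eta-\eta^2,r+\eta^2]$. At such a point $\kappa_i\le\ct d$ and $f(\kappa)\ge f_0-\delta_j$. By monotonicity $\kappa_i=\ct r+O(\eta)$, and expanding $f$ we find
$$
\frac1n\sum_i(\ct d-\kappa_i)\le\frac{r-d}{\sn^2r}+o(\eta).
$$
So the Jacobian of $(y,d)\mapsto\exp_y(-d\nu_y)$ satisfies
$$
\sn^nd\,\prod_i(\ct d-\kappa_i)\le\Big(\frac{r-d}{\sn r}+o(\eta)\Big)^n .
$$
The image of this map covers $B_\eta(q)$. The area formula gives $|Y_j|\ge(1-o(1))|\partial B_r|$, where $o(1)\to0$ as $\eta\to0$. The sets $Y_j$ of different bubbles are disjoint, because $\exp_y(-r\nu_y)\in B_{3\eta}(q)$ for $y\in Y_j$. Letting $\eta\to0$ we conclude.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If the theorem is false, there are admissible $S_j$ with $\delta_j\le j^{-2}$ for which both (i) and (ii) fail with $C=j$. We pass to a subsequence as in section \ref{global}.

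Suppose that $m\ge2$, and let $q,q'$ be two centers at maximal distance. Extend the geodesic from $q$ to $q'$ slightly, up to a point $z\in\mathcal B$. By the triangle inequality, $q$ is the only center farthest from $z$. So theorem \ref{bubbling}(b) applies to $q$, and likewise to $q'$. Since $d(q,q')\ge2r$, (ii) holds for large $j$ with a fixed $C$, a contradiction.

Suppose that $m=1$, and let $\Phi=\frac12|\cdot-q_j|^2$. By theorem \ref{linear}, \eqref{upper} and \eqref{bisector}, we have $|r_j-r|\le C\delta_j$ and
$$
\Phi(x)-\Phi(y)\le C\delta_j|x-y|\qquad\text{on }\mathcal P(\Omega_j).
$$
Taking $y\in S_j\cap\partial B_{r_j}(q_j)$ we get $|d(x,q_j)-r|\le C\delta_j$ on $S_j$.

Next let $x\in S_j$ and $y=\exp_x(tE)$, where $E$ is a unit vector with $\langle E,\nu_x\rangle>0$. Letting $t\downarrow0$ we get $\langle\nabla\Phi(x),E\rangle\ge-C\delta_j$. Hence $\nu_x$ is within $C\delta_j$ of the outward radial direction. It follows that each ray from $q_j$ meets $S_j$ exactly once, and that $S_j$ is a radial graph with $\|w\|_{C^1}\le C\delta_j$. This is again a contradiction.
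\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
We argue by contradiction in the same way, and it is enough to show that $m=1$. Two bubbles would give $\liminf|S_j|\ge2|\partial B_r|$, $\liminf|\Omega_j|\ge2|B_r|$ and $\liminf\diam S_j\ge4r$. This is excluded by (a). Under (b), the paths joining two centers subconverge to a connected subset of $\MM\setminus\mathcal C$. So the two centers belong to the same bubble.
\end{proof}

\section*{List of symbols}
\noindent $f_0$ is the value of $f$ on the sphere of radius $r$, and $F$ is $f$ as a function of matrices.

\noindent $B_r(q)$ is a geodesic ball, $d$ the geodesic distance and $|x-y|$ the chordal distance.

\noindent $\nu$ is the outward unit normal; $A$ and $\hat A$ are the second fundamental forms at the two points of a pair.

\noindent $u\in\mathcal H$ is an oriented hyperplane, $E$ its normal and $\sigma_u$ its reflection; $u_{xy}$ is a bisector.

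\noindent $\Xi$ is a gauge; $z_u$ and $q_u$ are the points representing its differential.

\noindent $\mathcal P(\Omega)$ is the set of pairs violating reflection, and $R_j$ is the supremum of $T_j$ on $\mathcal P(\Omega_j)$.

\noindent $\mathcal Z$ is the set of limits of almost maximal pairs.

\noindent $\mathcal K$ and $\mathcal C$ are the limits of $\overline\Omega_j$ and of $\MM\setminus\Omega_j$.

\begin{thebibliography}{99}
\bibitem{Al1} A. D. Alexandrov, Uniqueness theorems for surfaces in the large V, Vestnik Leningrad Univ. 13 (1958).
\bibitem{Al2} A. D. Alexandrov, A characteristic property of spheres, Ann. Mat. Pura Appl. 58 (1962).
\bibitem{BP} G. Barles, B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).
\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969).
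\bibitem{Br} S. Brendle, Two-point functions and their applications in geometry, Bull. Amer. Math. Soc. 51 (2014).
\bibitem{Ca} L. Caffarelli, A Harnack inequality approach to the regularity of free boundaries I, Rev. Mat. Iberoam. 3 (1987).
\bibitem{CG} B. Chow, R. Gulliver, Aleksandrov reflection and geometric evolution of hypersurfaces, Comm. Anal. Geom. 9 (2001).
\bibitem{CM} G. Ciraolo, F. Maggi, On the shape of compact hypersurfaces with almost constant mean curvature, Comm. Pure Appl. Math. 70 (2017).
\bibitem{CRV} G. Ciraolo, A. Roncoroni, L. Vezzoni, Quantitative stability for hypersurfaces with almost constant curvature in space forms, arXiv:1812.00775.
\bibitem{CV1} G. Ciraolo, L. Vezzoni, A sharp quantitative version of Alexandrov's theorem via the method of moving planes, J. Eur. Math. Soc. 20 (2018).
\bibitem{CV2} G. Ciraolo, L. Vezzoni, Quantitative stability for hypersurfaces with almost constant mean curvature in the hyperbolic space, Indiana Univ. Math. J. 69 (2020).
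\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime, arXiv:2606.13335.
\bibitem{GP} J. Gon\c{c}alves da Silva, G. Poggesi, Optimal quantitative stability for the anisotropic Alexandrov soap bubble theorem and Heintze--Karcher inequality, arXiv:2610.39365.
\bibitem{HL} F. R. Harvey, H. B. Lawson, The equivalence of viscosity and distributional subsolutions for convex subequations -- a strong Bellman principle, Bull. Braz. Math. Soc. 44 (2013).
\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990).
\bibitem{JMOS} V. Julin, M. Morini, F. Oronzio, E. Spadaro, A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D, arXiv:2406.17691.
\bibitem{JN} V. Julin, J. Niinikoski, Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow, Anal. PDE 16 (2023).
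\bibitem{Ko} N. Korevaar, Sphere theorems via Alexandrov for constant Weingarten curvature hypersurfaces, J. Differential Geom. 27 (1988).
\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, The structure of complete embedded surfaces with constant mean curvature, J. Differential Geom. 30 (1989).
\bibitem{KM} B. Krummel, F. Maggi, Isoperimetry with upper mean curvature bounds and sharp stability estimates, arXiv:1606.00490.
\bibitem{MR} S. Montiel, A. Ros, Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures, in Differential Geometry, Longman, 1991.
\bibitem{Po} G. Poggesi, Bubbling and quantitative stability for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations, J. Math. Pures Appl. 204, 103784; arXiv:2405.06376.
\bibitem{Sa} M. Santilli, Finite total curvature and soap bubbles with almost constant higher-order mean curvature, Int. Math. Res. Not. (2024); arXiv:2308.11253.
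\bibitem{Sc} J. Scheuer, Stability from rigidity via umbilicity, arXiv:2103.07178.
\bibitem{Tr} N. S. Trudinger, The Dirichlet problem for the prescribed curvature equations, Arch. Rational Mech. Anal. 111 (1990).
\bibitem{Yu} R. Yuan, The partial uniform ellipticity and prescribed problems on the conformal classes of complete metrics, preprint (2022).
\end{thebibliography}

\end{document}
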